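# A short proof of the passage time limit theorems for subexponential Lévy processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Lévy process that drifts to $-\infty$ and has subexponential ladder heights is conditioned to cross a high level. Doney, Klüppelberg and Maller determined when the overshoot has a scaling limit, and gave local and functional limit laws for the passage. We give a shorter proof, in which the equivalences and the functional limit are obtained for finite and infinite mean together. One of the local statements is false as printed. We give a counterexample, and prove the statement once jumps starting within an arbitrarily small fixed distance of the level are excluded.

## 1. Introduction

A Lévy process drifting to $-\infty$ rarely crosses a high level, and how it does so depends on the positive tail of its Lévy measure. The Cramér case is treated by Bertoin and Doney [6], and the convolution equivalent case by Klüppelberg, Kyprianou and Maller [15]. This paper concerns subexponential tails, for which the crossing is made by one large jump.

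For finite mean, the conditional limit laws go back to Asmussen and Klüppelberg [3]. Asmussen and Foss [2] gave a proof based on the single large jump, for modulated random walks. Klüppelberg and Kyprianou [14] covered some infinite mean cases. The general result, with necessary and sufficient conditions and local limits, is Theorems 3.1 and 3.2 of Doney, Klüppelberg and Maller [10]. We know of no other proof of it. The recent local theorems of Wu and Xu [20, 21] concern fixed-time probabilities and long survival in a half-line.

Our proof simplifies [10] in four places.

- The law of the overshoot is squeezed between two asymptotically equal expressions.
- The scaling limit of the unconditioned process is read off the Wiener–Hopf factorisation. No comparison of truncated means or theory of relative stability is needed.
- One convolution identity reduces the passage from the ladder tail to the Lévy tail to bounded convergence, for all parameter values at once.
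- Fatou's lemma gives the functional limit, without the quintuple law or a tightness argument. In the local limit, halving the time intervals replaces time reversal.

From [10] we keep the compensation formula, a monotone density step, Stone's local limit theorem, and the idea of checking that a limit has total mass one. The convolution identity is an integrated form of Vigon's *équation amicale* [19]. Section 6 also bounds a part of the passage time density that is not estimated in [10]. It uses a cyclic shift, a device familiar from Spitzer [17] and Alili and Doney [1].

Section 2 fixes notation and lists the results we quote. The theorem is stated in Section 3 and proved in Sections 4–7.

## 2. Preliminary setting up

Let $X$ be a Lévy process with $X_0=0$ and $X_t\to-\infty$ a.s. Its Lévy measure $\Pi$ has tail $\overline\Pi(x)=\Pi((x,\infty))$, assumed positive for all $x>0$. Put $X^*=-X$, $\overline X_t=\sup_{0\le s\le t}X_s$, $M=\overline X_\infty$ and $\psi(u)=P(M>u)$. For $u>0$ let
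$$\tau_u=\inf\{t:X_t>u\},\qquad Z^{(u)}=-X_{\tau_u-},\qquad O^{(u)}=X_{\tau_u}-u,$$
and let $P^{(u)}=P(\,\cdot\mid\tau_u<\infty)$. Unspecified limits are as $u\to\infty$.

The ascending ladder height subordinator $H$ has Lévy measure $\Pi_H$, Laplace exponent $\kappa$ and killing rate $q=\kappa(0)>0$. The descending one, $H^*$, is not killed. It has drift $\mathrm d^*$, Lévy measure $\Pi_{H^*}$ and Laplace exponent $\phi$. (If $X$ is compound Poisson, take strict ascending and weak descending ladder heights.) Local times are normalised so that the Wiener–Hopf factorisation [5, 9] reads
$$E e^{i\theta X_t}=\exp\{-t\,\kappa(-i\theta)\,\phi(i\theta)\}.\tag{2.1}$$

Define two measures on $[0,\infty)$ by
$$G^*(dx)=\int_0^\infty P(H^*_t\in dx)\,dt,\qquad K(dx)=\mathrm d^*\delta_0(dx)+\overline\Pi_{H^*}(x)\,dx,$$
and write $G^*(x)$ and $K(x)$ for the masses of $[0,x]$. Their Laplace transforms are $1/\phi(\lambda)$ and $\phi(\lambda)/\lambda$, so
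$$K*G^*=\text{Lebesgue measure on }[0,\infty).\tag{2.2}$$
The renewal function $G^*$ is subadditive, and $\overline\Pi_{H^*}$ is nonincreasing. Hence, for $x,z,w>0$ and real $y$,
$$G^*(zx)\le(1+z)G^*(x),\qquad K([y,y+w))\le K(w).\tag{2.3}$$

Write $\mathrm{RV}(\alpha)$ for regular variation at infinity with index $\alpha$, and $\mathcal S$ for the subexponential class. Our standing assumptions are
$$\Pi_H\in\mathcal S,\qquad K\in\mathrm{RV}(\gamma)\ \text{ for some }\gamma\in[0,1).\tag{2.4}$$
The second follows from the hypothesis of [10] that $A_{H^*}=K-\mathrm d^*$ lies in $\mathrm{RV}(\gamma)$. We put $\rho=1-\gamma$.

Besides textbook tools named where they are used, we quote five standard results.

**(A) Vigon's inverse equation** [19; 9, Chapter 5]. For $u>0$,
$$\overline\Pi_H(u)=\int_{[0,\infty)}\overline\Pi(u+y)\,G^*(dy).$$

**(B) The supremum** [15, Theorem 2.4 and Lemma 3.5]. For $x\ge0$,
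$$P(\tau_u<\infty,\ O^{(u)}>x)=q^{-1}\int_{[0,u]}\overline\Pi_H(u+x-y)\,P(M\in dy).$$
If $\Pi_H\in\mathcal S$, then $\psi(u)\sim\overline\Pi_H(u)/q$.

**(C) Limits of excesses** [4; 8, Chapter 1]. Let $\overline F$ be a positive tail. The laws with tails $\overline F(u+a(u)x)/\overline F(u)$, $x\ge0$, have a nondegenerate weak limit for some $a(u)>0$ in exactly two cases.

- $\overline F\in\mathrm{RV}(-\alpha)$ with $\alpha>0$. Then $a(u)=u$ gives the limit $(1+x)^{-\alpha}$.
- $F\in\mathrm{MDA}(\Lambda)$, meaning that some $a$ gives the limit $e^{-x}$. Any such $a$ is $o(u)$ and is asymptotic to the finite mean excess $\int_u^\infty\overline F(y)\,dy/\overline F(u)$.

In both cases the ratio converges locally uniformly on $x>-1$.

**(D) The compensation formula** [5, Section O.5; compare 11]. Let $X^{[T]}$ be the path $(X_{sT})_{0\le s\le1}$, with the value at $s=1$ replaced by $X_{T-}$. For $x>0$ and paths $\omega$ with $\omega(1)<u$,
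$$P(\tau_u\in dT,\ X^{[\tau_u]}\in d\omega,\ O^{(u)}\in dx)=dT\,P(X^{[T]}\in d\omega,\ \overline X_T\le u)\,\Pi(u-\omega(1)+dx).$$
No mass is lost at $x=0$. If $X$ is compound Poisson, a jump landing on $u$ is not a passage. Otherwise such a jump has probability zero, since the potential measure has no atoms [5, Proposition I.15].

So if $A$ is a set of paths ending below $u$, the $P^{(u)}$-law of $\tau_u$, restricted to $\{X^{[\tau_u]}\in A\}$, has density
$$T\mapsto\psi(u)^{-1}E\big[\overline\Pi(u-X_T);\ \overline X_T\le u,\ X^{[T]}\in A\big].\tag{2.5}$$
Densities of $\tau_u$, and conditional laws given $\tau_u$, always mean the versions supplied by (D).

**(E) Stone's local limit theorem** [18; 11, Proposition 13]. Suppose each $X_t$, $t>0$, is non-lattice and $X_t^*/c(t)$ converges in law to a stable law with density $h_1$. Then, as $t\to\infty$,
$$c(t)P(X^*_t\in(y,y+\Delta])-\Delta h_1(y/c(t))\to0,$$
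uniformly for $y\in\mathbb R$ and for $\Delta$ in compact subsets of $(0,\infty)$.

## 3. Main results

Let $D$ be the subordinator with $Ee^{-\lambda D_t}=e^{-t\lambda^\rho}$. If $\gamma=0$, then $D_t=t$. If $\gamma>0$, then $D_t$ has a bounded, uniformly continuous density $h_t$ on $\mathbb R$.

Put $b(x)=1/(q\phi(1/x))$, and let $c$ be its inverse for large arguments. Lemma 4.1 shows that $X^*_t/c(t)\Rightarrow D_1$. Any other norming function with this property is asymptotic to $c$, and the proofs apply to it unchanged.

Consider three conditions.

- **(a)** For some $a(u)\to\infty$, the $P^{(u)}$-law of $O^{(u)}/a(u)$ has a nondegenerate limit.
- **(b)** Either (i) $\overline\Pi_H\in\mathrm{RV}(\rho-\beta)$ for some $\beta>\rho$, or (ii) $\Pi_H\in\mathrm{MDA}(\Lambda)$.
- **(c)** Either (i) $\overline\Pi\in\mathrm{RV}(-\beta)$ for some $\beta>\rho$, or (ii) the positive part of $\Pi$ is in $\mathrm{MDA}(\Lambda)$.

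In case (i) take $a(u)=u$. In case (ii) take $a(u)$ to be the mean excess of either tail. Abbreviate $a=a(u)$ and $r=b(a(u))$, and put
$$f(z)=\frac{\Gamma(\beta)}{\Gamma(\beta-\rho)}(1+z)^{-\beta}\ \text{ in case (i)},\qquad f(z)=e^{-z}\ \text{ in case (ii)}.$$
Let $Y^{(u)}=-X^{[\tau_u]}/a$ be the rescaled path before passage, an element of the Skorokhod space $\mathbb D[0,1]$.

**Theorem 3.1.** *Assume (2.4).*

**(1)** *Conditions (a), (b) and (c) are equivalent. The cases in (b) and (c) correspond, with the same $\beta$. In case (ii) the two mean excesses are asymptotically equal. Condition (a) holds with the stated choices of $a(u)$.*

*Suppose from now on that these conditions hold.*

**(2a)** *Let $\gamma=0$. Fix $\delta>0$, or $\delta\ge0$ if $\overline\Pi(0+)<\infty$. The $P^{(u)}$-density $g^{(u)}_\delta$ of $\tau_u$ on the event $\{X_{\tau_u-}<u-\delta\}$ satisfies*
$$r\,g^{(u)}_\delta(rt)\to f(t),$$
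*uniformly for $t$ in compact subsets of $(0,\infty)$. Given this event and $\tau_u=rt$, the path $-X^{[\tau_u]}/c(\tau_u)$ converges weakly in $\mathbb D[0,1]$ to $s\mapsto s$.*

**(2b)** *Let $0<\gamma<1$, and let $X_t$ be non-lattice for every $t>0$. Fix $k\ge1$ and $0=s_0<s_1<\dots<s_k=1$, and put $z_0=0$. Let $g^{(u)}$ be the $P^{(u)}$-density of $\tau_u$ on the event*
$$\{X^*(s_i\tau_u)\in(az_i,az_i+\Delta_i]\text{ for }1\le i<k,\quad Z^{(u)}\in(az_k,az_k+\Delta_k]\}.$$
*Then, uniformly for $t$, $z_i$ and $\Delta_i$ in compact subsets of $(0,\infty)$,*
$$a^kr\,g^{(u)}(rt)\to f(z_k)\prod_{i=1}^k\Delta_i\,h_{t(s_i-s_{i-1})}(z_i-z_{i-1}).$$

**(3)** *Under $P^{(u)}$,*
$$\big(Z^{(u)}/a,\ O^{(u)}/a,\ \tau_u/r,\ Y^{(u)}\big)\Rightarrow(V,U,W,Y)\quad\text{in }\mathbb R^3\times\mathbb D[0,1],$$
*where $V=Y(1)$ and, for $t,x>0$,*
$$P(W\in dt,\ Y\in d\omega,\ U\in dx)=dt\,P\big((D_{st})_{0\le s\le1}\in d\omega\big)\,|f'(\omega(1)+x)|\,dx.\tag{3.1}$$

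For $\gamma=0$, (3.1) says that $W=V$, $Y(s)=Vs$, and $(V,U)$ has density $|f'(z+x)|$. For $\gamma>0$, it says that $(V,U,W)$ has density $|f'(z+x)|h_t(z)$, and that given these variables $Y$ is the bridge of $D$ from $0$ to $V$ in time $W$. These are the limits in [10].

In [10, Theorem 3.1(2)], part (2a) is asserted with $\delta=0$ for every $X$. That assertion is false.

**Proposition 3.2.** *There is a process satisfying (2.4) with $\gamma=0$, and (c)(i) with $\beta=2$, such that for every $u>0$ the density $g_0^{(u)}$ is essentially unbounded near each of $u+1,u+2,\dots$. For this process no version of $r g_0^{(u)}(rt)$ converges to $f(t)$ locally uniformly.*

**Remark 3.3.** (i) The event in (2a) has $P^{(u)}$-probability tending to one, by (3). By Scheffé's lemma, the unrestricted law of $\tau_u/r$ therefore converges in total variation when $\gamma=0$.

(ii) Two other points of [10] need to be read as we have stated them. The path must end at $X^*(\tau_u-)$, since $X^*(\tau_u)$ is negative while $V>0$. For $\gamma>0$, the range of $\beta$ in (c) is $\beta>1-\gamma$, as in [10, Proposition 6.1].

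(iii) Part (3) needs no non-lattice assumption.

## 4. Preliminaries to the proofs

We begin with the unconditioned process.

**Lemma 4.1.** *We have $b\in\mathrm{RV}(\rho)$ and $G^*(x)\sim qb(x)/\Gamma(1+\rho)$. If $x\to\infty$ and $t_x\to t\in(0,\infty)$, then*
$$\big(X^*(st_xb(x))/x\big)_{0\le s\le1}\Rightarrow(D_{st})_{0\le s\le1}\quad\text{in }\mathbb D[0,1].$$

*Proof.* The first sentence is Karamata's Tauberian theorem [7, Theorem 1.7.1], applied to $K$ and then to $G^*$.

Put $T=t_xb(x)$. For $\lambda>0$,
$$qT\phi(\lambda/x)=t_x\,\phi(\lambda/x)/\phi(1/x)\to t\lambda^\rho .$$
So $H^*_{qT}/x\Rightarrow D_t$, and the characteristic exponents converge: $qT\phi(i\theta/x)\to t(i\theta)^\rho$. Since $\kappa(-i\theta/x)\to q$, (2.1) gives $X^*_T/x\Rightarrow D_t$. For Lévy processes, convergence at one positive time implies convergence in the Skorokhod space [13, Corollary VII.3.6]. ∎

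The next three propositions prove part (1) of the theorem.

**Proposition 4.2.** *Conditions (a) and (b) are equivalent.*

*Proof.* By (B) and the monotonicity of $\overline\Pi_H$,
$$q^{-1}(1-\psi(u))\,\overline\Pi_H(u+x)\le P(\tau_u<\infty,\ O^{(u)}>x)\le\psi(u+x).$$
The upper bound holds because the event implies $M>u+x$. Both bounds are asymptotic to $\overline\Pi_H(u+x)/q$, uniformly in $x\ge0$. Hence
$$P^{(u)}(O^{(u)}>x)\sim\overline\Pi_H(u+x)/\overline\Pi_H(u)\quad\text{uniformly in }x\ge0,$$
and (C) applies. In case (ii), $a(u)\to\infty$, because $\overline\Pi_H(u+a)/\overline\Pi_H(u)\to e^{-1}$ while subexponential tails are long-tailed. ∎

Let $C$ be a random variable with tail $f(x)/f(0)$, $x\ge0$.

**Proposition 4.3.** *Condition (b) implies (c), with the same $\beta$ and the same function $a$.*

*Proof.* For $v,w>0$ and $s\ge0$, (A) gives
$$\Pi_H((v+s,v+s+w])=\int\Pi((v+s+y,\,v+s+y+w])\,G^*(dy).$$
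Integrate against $K(ds)$. By (2.2), the right side becomes $\int_0^\infty\Pi((v+y,v+y+w])\,dy=\int_v^{v+w}\overline\Pi(y)\,dy$. By Tonelli's theorem, the left side becomes $\int K([z-v-w,z-v))\,\Pi_H(dz)$.

Take $v=u+ax$ and $w=a(y-x)$, where $-1<x<y$. Then
$$\int_x^y\frac{a\,\overline\Pi(u+as)}{K(a)\overline\Pi_H(u)}\,ds=\int_{(x,\infty)}\frac{K([a(z-y),a(z-x)))}{K(a)}\ \frac{\Pi_H(u+a\,dz)}{\overline\Pi_H(u)}.\tag{4.1}$$

By (C), the measure on the right converges weakly on $(x,\infty)$ to $\pi(z)\,dz$. Here $\pi(z)=(\beta-\rho)(1+z)^{\rho-\beta-1}$ in case (i), and $\pi(z)=e^{-z}$ in case (ii).

Let $K_\infty$ be the measure on $[0,\infty)$ with $K_\infty([0,s])=s^\gamma$ for $s>0$; for $\gamma=0$ it is the unit mass at $0$. The integrand on the right of (4.1) is bounded, by (2.3). It converges to $K_\infty([z-y,z-x))$, locally uniformly for $z\notin\{x,y\}$. So (4.1) converges to $\int_x^yj(s)\,ds$, where
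$$j(s)=\int\pi(s+w)\,K_\infty(dw)=j(0)\,\frac{f(s)}{f(0)},\qquad 0<j(0)<\infty .$$
The second equality is immediate in case (ii). In case (i) it follows from the substitution $w=(1+s)w'$.

The integrand on the left of (4.1) is monotone in $s$, and $j$ is continuous. That integrand therefore converges to $j(s)$ for each $s>-1$. Dividing by its value at $s=0$ gives $\overline\Pi(u+as)/\overline\Pi(u)\to f(s)/f(0)$, which is (c). ∎

By (C), this also shows that the two mean excesses in case (ii) are asymptotically equal.

**Proposition 4.4.** *Condition (c) implies (b). Moreover,*
$$\frac{r\,\overline\Pi(u+az)}{\psi(u)}\to f(z)\quad\text{locally uniformly in }z\ge0,\tag{4.2}$$
*and $\int_0^\infty Ef(D_t)\,dt=1$.*

*Proof.* In case (ii), take $a$ to be the mean excess of $\overline\Pi$. Let $C_u$ have tail $\overline\Pi(u+ax)/\overline\Pi(u)$, so that $C_u\Rightarrow C$. By (A), for $x\ge0$,
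$$\frac{\overline\Pi_H(u+ax)}{\overline\Pi(u)G^*(a)}=E\,\frac{G^*([0,a(C_u-x)))}{G^*(a)}.\tag{4.3}$$
We check that the variables on the right are uniformly integrable and that $a\to\infty$.

In case (i), $a=u$. Choose $\rho<\rho'<\beta'<\beta$. For large $u$, Potter's bounds [7, Theorem 1.5.6] show that the variable is at most $2(1+C_u)^{\rho'}$, and that $P(C_u>z)\le2(1+z)^{-\beta'}$. This gives uniform integrability.

In case (ii), the variable is at most $1+C_u$, by (2.3). This family is uniformly integrable because $C_u\Rightarrow C$ and $EC_u=1=EC$. In particular $\overline\Pi_H(u)\le2\overline\Pi(u)G^*(a)$. On the other hand, (A) gives
$$\overline\Pi_H(u)-\overline\Pi_H(u+2a)\ge G^*(a)\big(\overline\Pi(u+a)-\overline\Pi(u+2a)\big)\sim(e^{-1}-e^{-2})\,\overline\Pi(u)G^*(a).$$
So $\overline\Pi_H(u+2a)/\overline\Pi_H(u)$ is eventually bounded away from $1$. Since $\overline\Pi_H$ is long-tailed, $a\to\infty$.

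As $G^*\in\mathrm{RV}(\rho)$, (4.3) now converges to $E(C-x)_+^\rho$. This equals $(1+x)^{\rho-\beta}EC^\rho$ in case (i) and $e^{-x}EC^\rho$ in case (ii), which proves (b).

In both cases $EC^\rho=\Gamma(1+\rho)/f(0)$. Taking $x=0$, and using (B) and Lemma 4.1, we get $\psi(u)\sim r\overline\Pi(u)/f(0)$. With (C), this is (4.2).

Finally, the potential measure of $D$ has Laplace transform $\lambda^{-\rho}$, so it is $y^{\rho-1}dy/\Gamma(\rho)$. Thus $\int_0^\infty Ef(D_t)\,dt=f(0)EC^\rho/\Gamma(1+\rho)=1$. ∎

## 5. The functional limit

From now on (a)–(c) hold. For $t,z>0$ put
$$Y^{u,t}=-X^{[rt]}/a,\qquad \nu_u(z,dx)=r\,\Pi(u+az+a\,dx)/\psi(u),\quad x>0 .$$
Define measures on $\mathbb D[0,1]\times(0,\infty)$ by
$$Q_{u,t}(d\omega,dx)=P(Y^{u,t}\in d\omega,\ \overline X_{rt}\le u,\ X_{rt}<0)\,\nu_u(\omega(1),dx),$$
$$Q_t(d\omega,dx)=P\big((D_{st})_{0\le s\le1}\in d\omega\big)\,|f'(\omega(1)+x)|\,dx .$$
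By (D),
$$P^{(u)}\big(\tau_u/r\in dt,\ Y^{(u)}\in d\omega,\ O^{(u)}/a\in dx,\ Z^{(u)}>0\big)=dt\,Q_{u,t}(d\omega,dx).\tag{5.1}$$

**Proposition 5.1.** *If $t_u\to t\in(0,\infty)$, then $Q_{u,t_u}\to Q_t$ weakly, as finite measures.*

*Proof.* By (4.2) and monotonicity, $\nu_u(z,\cdot)$ has mass at most $f(0)+o(1)$, uniformly in $z>0$. Since $P(\overline X_{rt_u}>u)\le\psi(u)\to0$, we may drop the condition $\overline X_{rt_u}\le u$.

If $z_u\to z>0$, then (4.2) shows that $\nu_u(z_u,dx)$ converges weakly to $|f'(z+x)|\,dx$. So for bounded continuous $\Phi$, the functions
$$\omega\mapsto\mathbf 1_{\{\omega(1)>0\}}\int\Phi(\omega,x)\,\nu_u(\omega(1),dx)$$
are uniformly bounded. Along any $\omega_u\to\omega$ with $\omega(1)>0$, they converge to $\int\Phi(\omega,x)|f'(\omega(1)+x)|\,dx$. By Lemma 4.1, $Y^{u,t_u}\Rightarrow(D_{st})_{0\le s\le 1}$, and $D_t>0$ a.s. The extended continuous mapping theorem completes the proof. ∎

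*Proof of Theorem 3.1(3).* The measure $dt\,Q_t$ is (3.1), and it has mass $\int_0^\infty Ef(D_t)\,dt=1$. Let $\Phi$ be continuous with $0\le\Phi\le1$. By (5.1), Fatou's lemma and Proposition 5.1,
$$\liminf E^{(u)}\Phi\big(\tau_u/r,\,Y^{(u)},\,O^{(u)}/a\big)\ge\int_0^\infty dt\int\Phi(t,\omega,x)\,Q_t(d\omega,dx).$$
The same inequality for $1-\Phi$ gives the matching upper bound. The remaining coordinate, $Z^{(u)}/a=Y^{(u)}(1)$, is a continuous function of the path. ∎

## 6. The case $\gamma=0$

Proposition 5.1 already gives the local limit on the event $\{Z^{(u)}>0\}$. To reach the larger event in (2a), we must bound
$$B_u(T)=E\big[\overline\Pi(u-X_T);\ \overline X_T\le u,\ 0\le X_T<u-\delta\big].$$

**Lemma 6.1.** *Let $\gamma=0$ and let $\delta$ be as in (2a). If $T/r\to t\in(0,\infty)$, then $TB_u(T)=o(\psi(u))$.*

*Proof.* Write $\Delta X_s=X_s-X_{s-}$. Let $R$ count the times $s\le T$ at which
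$$\delta<\Delta X_s\le X_T\quad\text{and}\quad0<X_T-u\le X_s-\overline X_{s-}.$$

*Step 1: $TB_u(T)\le ER$.* Mecke's formula [16, Theorem 4.1] computes the mean of a sum over jumps by inserting an extra jump $x$ at time $s$ and integrating against $ds\,\Pi(dx)$. It gives
$$ER=\int_0^Tds\int_{x>\delta}\Pi(dx)\,P\big(X_T\ge0,\ X_T+x>u,\ X_T-X_s+\overline X_s\le u\big).$$
Interchange the two independent pieces of the path on $[0,s]$ and $[s,T]$. This shows that $(X_T,\,X_T-X_s+\overline X_s)$ has the law of $(X_T,\,\sup_{T-s\le v\le T}X_v)$. The probability above is therefore at least $P(X_T\ge0,\ X_T+x>u,\ \overline X_T\le u)$. Integrating over $x$ and $s$ proves the claim.

Since $R=0$ unless $\tau_u\le T$, it remains to show that $E^{(u)}R\to0$. By the Cauchy–Schwarz inequality, the next two steps suffice.

*Step 2: $E^{(u)}R^2=O(1)$.* Let $N\ge R$ count all times $s>0$ with $\Delta X_s>\delta$ and $X_s>\overline X_{s-}$. Jumps exceeding $\delta$ are finite in number on bounded intervals, and $X_t\to-\infty$, so $N<\infty$ a.s. By the strong Markov property, $P(N\ge n)=p^n$ for some $p\in(0,1)$.

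Given $N\ge n$, cutting the path at the first $n$ of these times writes $M$ as a sum of $n+1$ independent variables. Each has tail at most $\overline F=\min(1,\psi/p)$, which is subexponential by (B). Kesten's bound [12, Lemma 1.3.5] states that $\overline{F^{*n}}\le L_\varepsilon(1+\varepsilon)^n\overline F$ for every $\varepsilon>0$ and some constant $L_\varepsilon$. Choosing $(1+\varepsilon)p<1$, we get
$$E[N^2;\ M>u]\le\sum_{n\ge1}2n\,P(N\ge n,\ M>u)=O(\psi(u)).$$

*Step 3: $P^{(u)}(R\ge1)\to0$.* Write $\tau=\tau_u$ and $M'=\sup_{v\ge0}(X_{\tau+v}-X_\tau)$. Under $P^{(u)}$, $M'$ has the $P$-law of $M$.

If $R$ counts the time $\tau$, then $0\le X_T-\Delta X_\tau\le M'-Z^{(u)}$. This has probability tending to zero, since $Z^{(u)}/a\Rightarrow V>0$.

If $R$ counts any other time, then
$$\tau\le T\quad\text{and}\quad0<X_T-u\le\max(\overline X_{\tau-},M').\tag{6.1}$$
By part (3), $\overline X_{\tau-}/a=-\inf Y^{(u)}\to0$ in probability, and also $M'/a\to0$. Apply Lemma 4.1, with $D_s=s$, to the process after $\tau$. On $\{\tau\le T\}$ it gives
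$$(X_T-u)/a=O^{(u)}/a+\tau/r-t+o_P(1).$$
The right side converges in law to $U+V-t$, which has no atom at $0$. So the probability of (6.1) also tends to zero. ∎

*Proof of Theorem 3.1(2a).* It suffices to consider $t_u\to t\in(0,\infty)$. By (2.5), $rg_\delta^{(u)}(rt_u)$ is the mass of $Q_{u,t_u}$ plus $rB_u(rt_u)/\psi(u)$. The first term tends to $f(t)$ by Proposition 5.1, and the second tends to zero by Lemma 6.1.

It follows also that the conditional law of $Y^{(u)}$ is within $o(1)$, in total variation, of the normalised path marginal of $Q_{u,t_u}$. That marginal converges to the point mass at $s\mapsto st$. Finally, $c(rt_u)/a\to t$. ∎

*Proof of Proposition 3.2.* Put $\lambda_1=2$, $\lambda_{k+1}=\exp(\lambda_k^2)$ and $x_k=\lambda_k^{-2}$. Let $N^k$ be independent Poisson processes with rates $\lambda_k$. Let $J$ be an independent compound Poisson process with Lévy measure $10\delta_{-1}+\sum_{n\ge1}n^{-3}\delta_n$. Define
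$$X_t=t+J_t+\sum_{k\ge1}x_kN^k_t .$$

Then $\mu=-EX_1\in(0,\infty)$ and $\overline\Pi\in\mathrm{RV}(-2)$. The process decreases only by jumps of size $1$, so $A_{H^*}$ is a positive constant on $[1,\infty)$ and $\gamma=0$. The limit of (4.3) in case (i) did not use subexponentiality. It gives $\overline\Pi_H\in\mathrm{RV}(-1)$, so $\Pi_H\in\mathcal S$.

Fix $u>0$ and $n\ge1$, and put $T_0=u+n$. For large $k$, let $\ell=\lfloor\lambda_kT_0\rfloor$, and let $T$ lie in the interval defined by
$$T_0-x_k<T+\ell x_k<T_0-x_k/2 .$$
These intervals approach $T_0$ as $k\to\infty$, and on them $\lambda_kT=\ell+O(1)$. Consider four independent events. Constants may depend on $u$ and $n$, but not on $k$.

1. On $[0,T_0]$, $J$ makes exactly $n$ jumps, all equal to $-1$ and all before time $u/2$. This has a fixed positive probability.
2. $N^j_{T_0}=0$ for all $j<k$. This has probability at least $\exp(-2T_0\lambda_{k-1})$.
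3. $N^k_T=\ell$. By Stirling's formula, this has probability at least a constant times $\lambda_k^{-1/2}$.
4. $\sum_{j>k}x_jN^j_T<x_k/2$. By Markov's inequality, this has probability tending to one.

On their intersection, $u-x_k<X_T<u$. For large $k$, the path stays below $u$ on $[0,u/2]$ and increases on $[u/2,T]$. So $\overline X_T\le u$ and $\overline\Pi(u-X_T)\ge\lambda_k$. By (2.5),
$$g_0^{(u)}(T)\ge\text{const}\cdot\lambda_k^{1/2}e^{-2T_0\lambda_{k-1}}=\text{const}\cdot\exp\big(\lambda_{k-1}^2/2-2T_0\lambda_{k-1}\big)\to\infty\quad\text{as }k\to\infty .$$
Since $r\sim u/\mu$, the function $t\mapsto g_0^{(u)}(rt)$ is essentially unbounded on $[2\mu,3\mu]$ for every large $u$. ∎

## 7. The case $0<\gamma<1$

*Proof of Theorem 3.1(2b).* All estimates below are uniform over the stated compact sets. Put $T=rt$ and
$$A=\{X^*(s_iT)\in(az_i,az_i+\Delta_i]\text{ for }1\le i\le k\}.$$
By (2.5) and (4.2),
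$$r\,g^{(u)}(rt)=(f(z_k)+o(1))\,P(A,\ \overline X_T\le u).\tag{7.1}$$

Since $c(rv)/a\to v^{1/\rho}$, (E) and the scaling property of $D$ give
$$\sup_{y\in\mathbb R}\big|aP(X^*_{rv}\in(y,y+\Delta])-\Delta h_v(y/a)\big|\to0,\tag{7.2}$$
uniformly for $v$ and $\Delta$ in compact subsets of $(0,\infty)$. Apply this to the $k$ successive increments. The Markov property and the uniform continuity of the densities yield
$$a^kP(A)\to\prod_{i=1}^k\Delta_i\,h_{t(s_i-s_{i-1})}(z_i-z_{i-1}).\tag{7.3}$$

It remains to remove the condition $\overline X_T\le u$. On $A$, the increment of $X$ over each $[s_{i-1}T,s_iT]$ lies in a deterministic interval of bounded length. Cut each of these $k$ time intervals in half. If $\overline X_T>u$, then on one of the $2k$ halves $X$ rises more than $u/(2k)$ above its value at the start of that half. For a given half, this has probability at most $\psi(u/(2k))$.

Condition on the increments of $X$ within that half. The $k$ increments remain independent, and each still contains a whole half on which we have not conditioned. By (7.2), each falls in its prescribed interval with conditional probability $O(1/a)$. Hence
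$$P(A,\ \overline X_T>u)\le2k\,\psi(u/(2k))\,O(a^{-k})=o(a^{-k}).$$
Together with (7.1) and (7.3), this proves (2b) and completes the proof of Theorem 3.1. ∎

## References

[1] Alili, L. and Doney, R.A. (1999). Wiener–Hopf factorization revisited and some applications. *Stochastics Stochastics Rep.* **66** 87–102.

[2] Asmussen, S. and Foss, S. (2014). On exceedance times for some processes with dependent increments. *J. Appl. Probab.* **51** 136–151.

[3] Asmussen, S. and Klüppelberg, C. (1996). Large deviations results for subexponential tails, with applications to insurance risk. *Stochastic Process. Appl.* **64** 103–125.

[4] Balkema, A.A. and de Haan, L. (1974). Residual life time at great age. *Ann. Probab.* **2** 792–804.

[5] Bertoin, J. (1996). *Lévy Processes*. Cambridge Univ. Press.

[6] Bertoin, J. and Doney, R.A. (1994). Cramér's estimate for Lévy processes. *Statist. Probab. Lett.* **21** 363–365.

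[7] Bingham, N.H., Goldie, C.M. and Teugels, J.L. (1987). *Regular Variation*. Cambridge Univ. Press.

[8] de Haan, L. and Ferreira, A. (2006). *Extreme Value Theory: An Introduction*. Springer.

[9] Doney, R.A. (2007). *Fluctuation Theory for Lévy Processes*. Lecture Notes in Math. **1897**. Springer.

[10] Doney, R., Klüppelberg, C. and Maller, R. (2016). Passage time and fluctuation calculations for subexponential Lévy processes. *Bernoulli* **22** 1491–1519. arXiv:1306.1720.

[11] Doney, R.A. and Rivero, V. (2013). Asymptotic behaviour of first passage time distributions for Lévy processes. *Probab. Theory Related Fields* **157** 1–45.

[12] Embrechts, P., Klüppelberg, C. and Mikosch, T. (1997). *Modelling Extremal Events*. Springer.

[13] Jacod, J. and Shiryaev, A.N. (2003). *Limit Theorems for Stochastic Processes*, 2nd ed. Springer.

[14] Klüppelberg, C. and Kyprianou, A.E. (2006). On extreme ruinous behaviour of Lévy insurance risk processes. *J. Appl. Probab.* **43** 594–598.

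[15] Klüppelberg, C., Kyprianou, A.E. and Maller, R.A. (2004). Ruin probabilities and overshoots for general Lévy insurance risk processes. *Ann. Appl. Probab.* **14** 1766–1801.

[16] Last, G. and Penrose, M. (2018). *Lectures on the Poisson Process*. Cambridge Univ. Press.

[17] Spitzer, F. (1956). A combinatorial lemma and its application to probability theory. *Trans. Amer. Math. Soc.* **82** 323–339.

[18] Stone, C. (1967). On local and ratio limit theorems. *Proc. Fifth Berkeley Sympos. Math. Statist. Probab.* II, Part 2, 217–224.

[19] Vigon, V. (2002). Votre Lévy rampe-t-il? *J. London Math. Soc. (2)* **65** 243–256.

[20] Wu, H. and Xu, W. (2026). Uniform local asymptotics for Lévy processes with subexponential jumps. arXiv:2608.11637.

[21] Wu, H. and Xu, W. (2026). Local limit theorems for heavy-tailed Lévy processes with negative drift. arXiv:2611.03385.
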